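# Exact Kinetic Rates beyond Molecular Chaos in the Diatomic Hard-Point Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near equal masses, the one-dimensional diatomic hard-point gas relaxes on a time proportional to $\delta^{-2}$, where $\delta$ is the mass difference. The coefficient has so far been fitted to simulations or estimated heuristically. Here the underlying rates are derived from the deterministic dynamics. In the thermodynamic limit, for $1\ll t\le\delta^{-c}$ with any $c<1/3$, we prove that every nonconserved polynomial one-particle observable loses its memory linearly in time, at an explicit rate of order $\delta^2$. Molecular chaos gives the wrong rate for the heat current, even at leading order. The correlations it neglects amount exactly to forbidding interdiffusion of the two species. Under the usual golden-rule assumption that these rates persist up to $t\sim\delta^{-2}$, which we do not prove, the kinetic conductivity is $K\sqrt T/\delta^2$ with $1.359<K<1.390$. This explains the empirical collision factor $2.6$ with no adjustable parameter.

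*Introduction.*—How a weakly nonintegrable system loses its extra conserved quantities is a basic question of nonequilibrium statistical physics. The one-dimensional diatomic hard-point (DHP) gas [1] is a standard model for it. Its heat conductivity diverges with the system size [2,3], but near equal masses it first shows a long kinetic plateau [4,5]. A random-walk argument attributes the plateau to a mean free path of order $\delta^{-2}$ [6]. Using the molecular chaos hypothesis (MCH), Fu *et al.* [7] obtained the decay time of the heat current autocorrelation function (HCAF) and the kinetic conductivity. For small $\delta$ their formulas read

$$
\tau\simeq\frac{4\sqrt\pi}{3\eta\,\delta^2\sqrt T},\qquad \kappa_{\rm k}\simeq\frac{2\sqrt{\pi T}}{\eta\,\delta^2},\tag{1}
$$

where the collision factor $\eta\simeq2.6$ is fitted to simulations. A later treatment [8] fixes its free coefficient by a matching condition, which corresponds to $\eta=8/3$. General golden-rule theories [9–11] express such rates formally through correlations of the integrable system. To our knowledge, these correlations have not been evaluated for the DHP gas, and neither the golden rule nor the MCH has been established for it.

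In this work we treat thermalization and transport in turn. For thermalization, we compute the rate of every polynomial one-particle observable and bound the error for the true dynamics. We then reduce the rate to a variational formula that shows exactly where the MCH fails. For transport, we obtain the collision factor of the initial HCAF decay as a single integral, and we enclose the factor entering $\kappa_{\rm k}$ between $2.552$ and $2.608$. The extension to times of order $\delta^{-2}$ needs one assumption, Eq. (12), and we indicate where it is used.

*Setup.*—An even number $N$ of point particles move on a ring, with masses $m_i=1+(-1)^i\epsilon$ and $\epsilon=\delta/2$. The gaps are independent exponential variables of mean one, and the velocities are independent Maxwellians. This ensemble is stationary, and $\langle\cdot\rangle$ denotes its average. We set $T=1$; the substitution $t\to t\sqrt T$ restores the temperature.

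Consider a collision at bond $i$, between particles $i$ and $i+1$ with velocities $v>w$, and put $\sigma=(-1)^i$. The outgoing velocities are

$$
\tilde v_{i+1}=v+\sigma\epsilon(v-w),\qquad \tilde v_i=w+\sigma\epsilon(v-w).\tag{2}
$$

A momentum $(1-\epsilon^2)(v-w)$ passes from left to right. If labels are exchanged at each collision, Eq. (2) describes quasiparticles that cross each other and receive small kicks.

We study observables $Q=\sum_iq(m_i,v_i)$, where $q$ is a polynomial in $v$ with coefficients smooth in $m$. Let $\phi=q(1,\cdot)$. The jump of $Q$ in a collision vanishes both at $\epsilon=0$ and at $v=w$. Taylor expansion therefore gives

$$
\Delta Q=\epsilon\sigma g(v,w)+O\big(\epsilon^2(v-w)\big),\qquad g=R_\phi+D_\psi,\tag{3}
$$

with a remainder that grows at most polynomially in the velocities. Here $\psi=v\phi'-2\partial_mq(1,\cdot)$ and

$$
R_\phi=v\phi'(w)-w\phi'(v),\qquad D_\psi=\psi(v)-\psi(w).
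$$

Let $f$ be the standard Gaussian density, and let $\mathbb E$ average over independent standard Gaussians $v,w$. The collision frequency at velocity $u$ is $\nu(u)=\mathbb E|u-w|$. Collisions define the scalar product

$$
(g,h)=\iint_{v>w}f(v)f(w)(v-w)\,g\,h\,dv\,dw,\qquad \|g\|^2=(g,g).\tag{4}
$$

We write $H_n$ for the monic Hermite polynomials, with $\mathbb EH_n^2=n!$, and abbreviate $R_n=R_{H_n}$ and $D_n=D_{H_n}$. Note that $R_1=D_1$ and $R_2=0$.

*Thermalization.*—We compare the DHP gas with a free gas of unit masses, which has the same initial gaps and the initial velocities $y_i=\sqrt{m_i}\,v_i$. Its quasiparticles move on straight lines [12]. Define $X(t)=\sum\sigma g$, summed over the crossings of these lines in $(0,t]$.

As $N\to\infty$, the lines form a Poisson process of intensity $f(y)\,dx\,dy$. Up to a global sign, $\sigma$ is the parity of the number of lines strictly to the left of the crossing. Take two crossings, the second displaced from the first by $us$ in space and $s>0$ in time. The product $\sigma\sigma'$ receives three kinds of factors:

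- The number of unrelated lines cutting the segment between the crossings is Poisson with mean $s\nu(u)$. Its parity averages to $e^{-2s\nu(u)}$, as in Ref. [13].
- A line of velocity $v$ through the first crossing only gives $\operatorname{sgn}(v-u)$.
- A line through the second crossing only gives $\operatorname{sgn}(u-v)$.

On a finite ring of length $L$, the averaged factor of each unrelated line has modulus at most $1-|us|/2L$ for $2t\le|us|\le L/2$. Dominated convergence thus justifies the limit $N\to\infty$.

Extend $g$ symmetrically to $v<w$ as $\bar g$, and put

$$
\begin{aligned}
B(u)&=\int f(w)(u-w)\,\bar g(u,w)\,dw,\\
A(u)&=\big(g,\ \operatorname{sgn}(v-u)\operatorname{sgn}(w-u)\big).
\end{aligned}\tag{5}
$$

Two crossings share two lines, one line, or none. These cases give, respectively, the terms $\|g\|^2$, $fB^2$ and $A^2$ in

$$
\begin{aligned}
\lim_{N\to\infty}\frac{\langle X^2\rangle}{N}
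&=t\|g\|^2+2\int_0^t\!ds\,(t-s)\int\! du\,e^{-2s\nu}\big(sA^2-fB^2\big)\\
&=t\,\mathcal S(g)+O(1).
\end{aligned}\tag{6}
$$

The factor $s$ multiplying $A^2$ is the Jacobian $dx=s\,du$, and

$$
\mathcal S(g)=\|g\|^2-\int\frac{fB^2}{\nu}\,du+\int\frac{A^2}{2\nu^2}\,du .\tag{7}
$$

Next we show that $\epsilon X$ approximates the true change of $Q$. Let $\delta$ be small and $\Lambda=\ln(1/\delta)$. The symbol $\lesssim$ hides a constant times a power of $\Lambda$, both depending only on $q$. An event is *typical* if it fails with probability $O(\delta^p)$ for every $p$. For $F=Q(t)-Q(0)-\epsilon X(t)$ and $1\le t\le\delta^{-1/3}$, we prove

$$
\limsup_{N\to\infty}\frac{\langle F^2\rangle}{N}\lesssim\epsilon^2\delta\,t^4 .\tag{8}
$$

Write $F=\sum_iF_i$, where $F_i$ collects the collisions of both gases at bond $i$. Fix a set $I$ of $\lesssim t$ consecutive bonds. The proof has three steps.

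(i) *The trajectories stay close.* The following statements hold typically, in both gases, for all labels within $1/\delta$ of $I$.

Speeds stay below $\Lambda$ up to time $t$. Indeed, by stationarity, the mean number of collisions at a bond that produce a larger speed is $O(te^{-\Lambda^2/4})$.

Cut $[0,t]$ into slices of duration $1/\Lambda$. Each slice starts in equilibrium. At that moment, any $\lceil\Lambda^2\rceil$ consecutive gaps have a total length between $\Lambda^2/2$ and $2\Lambda^2$, and one of them exceeds $2$. Such a gap cannot close during the slice. The momentum passed through a bond is then the momentum lost by the $\lesssim1$ particles between that bond and the nearest such gap on its left. Hence $\sum(v-w)\lesssim1$ per bond and slice.

A quasiparticle visits $\lesssim1$ bonds per slice. Thus $\sum(v-w)\lesssim t$ along any bond and along any quasiparticle. Since $|g|\lesssim v-w$, we get $|F_i|\lesssim\epsilon t$. By Eq. (2), true and free quasiparticle velocities differ by at most a deterministic $U\lesssim\epsilon t$. Their positions differ by at most $d=Ut\lesssim\epsilon t^2$. In particular, $dt\lesssim1$.

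(ii) *Few collisions change sign.* Only lines starting within $t\Lambda^2$ labels of $I$ can collide in $I$ or cross a line that does. They belong to a Poisson process on an interval of length $\lesssim t$. Call two lines *near* when their distance is at most $3d$. A pair that collides in either gas is near at that moment.

Suppose some pair with $|y_j-y_k|\le4U$ is near during $[0,t]$. It must start within a distance $7d$, so this event has probability $\lesssim tdU=d^2$. On it we use the crude bound $|\sum_IF_i|\lesssim\epsilon t^2$.

Otherwise, the true relative velocity of every colliding pair keeps its sign, so each pair collides at most once. Let $W$ be the time interval during which a pair is near. Call the pair *regular* if $W\subset(0,t)$ and no third line is near either member during $W$. A regular pair collides during $W$ in both gases, with every other quasiparticle on the same side. The bond and the sign $\sigma$ therefore agree, and the two contributions to $F$ cancel up to $\lesssim\epsilon U$. All regular pairs together give $\lesssim\epsilon Ut^2=\epsilon dt$.

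An irregular pair contributes $\lesssim\epsilon$. Either it is near at time $0$ or $t$, or it belongs to a triple of lines that come within $6d$ of each other during $[0,t]$. The number of pairs of the first kind has second moment $\lesssim dt$.

Let $Z$ count the triples. Given one line and all three velocities, the other two initial positions must lie in a strip of area $\lesssim dt$. Given two lines, the mean number of third lines is $\lesssim t$. Two triples share three, two, one or no lines, so

$$
\langle Z^2\rangle\lesssim dt^2\,(1+t+dt+dt^2)\lesssim dt^3 .
$$

Restricted to the typical event, the mean square of $\sum_IF_i$ is therefore

$$
\lesssim\epsilon^2\,(d^2t^4+d^2t^2+dt^3)\lesssim\epsilon^2\delta t^5 .
$$

(iii) *Distant errors add in quadrature.* We have $\langle F\rangle=0$. The mean of $Q$ is stationary, and shifting all labels by one preserves the free ensemble while reversing $\sigma$.

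Divide the ring into blocks of about $t$ particles. Let $F'$ be the value of $F$ after the initial gaps and velocities of one block are redrawn. The Efron–Stein inequality for independent variables [14] states that

$$
\langle F^2\rangle\le\tfrac12\sum_{\rm blocks}\langle(F-F')^2\rangle .
$$

A disturbance spreads only through collisions, so it moves no faster than the particles. It can travel $\rho\ge 8t$ labels beyond the block only if one of those particles exceeds the speed $\rho/8t$ in one of the runs, or if their initial gaps sum to less than $\rho/2$. The probability of this is $O(\rho te^{-c\rho^2/t^2}+e^{-c\rho})$ for some $c>0$, uniformly in $N$.

Typically, then, $F-F'$ involves only the bonds within $t\Lambda^2$ of the block, and step (ii) applies to both runs. The same tail bounds the moments of $F-F'$ by powers of $t$. This is because each $q(m_i,v_i)$ has its equilibrium law at times $0$ and $t$, and the free sum at a bond involves only lines that can reach it. Atypical events thus contribute $O(\delta^p)$. Summing over the $O(N/t)$ blocks proves Eq. (8).

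Equations (6) and (8) give our main result. There is a $k$, depending only on $q$, such that for $1\le t\le\delta^{-1/3}$ every limit point as $N\to\infty$ satisfies

$$
\boxed{\;\frac{\langle[Q(t)-Q(0)]^2\rangle}{N}=\frac{\delta^2t}{4}\Big[\mathcal S(g)+O(t^{-1})+O\big(\Lambda^k\sqrt{\delta t^3}\big)\Big].\;}\tag{9}
$$

No statistical hypothesis has been used. For later times, stationarity and the triangle inequality over intervals of length $\delta^{-1/3}$ bound the left side by $\lesssim\delta^{7/3}t^2$. Hence $Q$ cannot relax before $t\sim\delta^{-7/6}$, up to logarithms.

The rate $\mathcal S$ has a simple structure. In the free gas, $\sum_i(-1)^i\psi(y_i)$ jumps by $-2\sigma D_\psi$ at each crossing, and its variance is $O(N)$. Adding $D_\psi$ to $g$ therefore leaves $\mathcal S$ unchanged. Moreover, $\mathcal S$ is continuous in the norm (4), because the Cauchy–Schwarz inequality gives $\int fB^2/\nu\le2\|g\|^2$ and $A^2\le\|g\|^2/\sqrt\pi$.

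Take $\phi=\sum_{n\ge3}c_nH_n$; the lower Hermite components do not affect $\mathcal S$. Let $r$ be the component of $R_\phi$ orthogonal to all $D_n$ with $n\ge2$. Then $\mathcal S(R_\phi)=\mathcal S(r)$. Also $(r,1)=0$, since $(R_n,1)=(D_n,1)=0$ for $n\ge2$.

Now evaluate Eq. (5) for $r$. We have $\int fBH_n=(r,D_n)=0$ for all $n\ne1$, so $B(u)=\lambda u$ for some constant $\lambda$. Differentiating Eq. (5) gives $A'=2fB$, and $A(-\infty)=(r,1)=0$. Thus $A=-2\lambda f$. The identity $\nu-u\nu'=2f$ then yields

$$
\int\frac{A^2}{2\nu^2}=\lambda^2\int f\Big(\frac u\nu\Big)'=\lambda^2\int\frac{fu^2}{\nu}=\int\frac{fB^2}{\nu}.
$$

The last two terms of Eq. (7) cancel, leaving

$$
\mathcal S(R_\phi)=\inf_{\psi:\ \mathbb E[v\psi(v)]=0}\|R_\phi+D_\psi\|^2 .\tag{10}
$$

Equation (10) locates the error of the MCH. The linearized two-species Boltzmann equation (see Ref. [15] for the gas considered here) treats collisions as independent, so its dissipation is proportional to $\|R_\phi+D_\psi\|^2$. The part $\psi$, which distinguishes the species, relaxes within a collision time and minimizes this expression *without constraint*. The extra direction $\psi=v$ describes heavy particles drifting through light ones, which the true gas cannot sustain. Equation (10) is thus the analogue of the zero-diffusion condition for gas mixtures [16], here obtained from the dynamics. By parity, the constraint is irrelevant for even $\phi$. We show below that it matters for the heat current.

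We next check that no nonconserved observable has a vanishing rate. Put $a=(v-w)/\sqrt2$ and $b=(v+w)/\sqrt2$. For antisymmetric polynomials, $(g,h)=2^{-1/2}\,\mathbb E[|a|gh]$. Under $\mathbb E$, the $D_n$ and the $R_n$ with $n\ge3$ are mutually orthogonal, with $\mathbb ED_n^2=2\,n!$ and $\mathbb ER_n^2=2n\,n!$. For $h=\sum_{n\ge3}c_nR_n/n$ it follows that

$$
\mathbb E[h(R_\phi+D_\psi)]=2\mathbb E\phi^2,\qquad \mathbb Eh^2\le\tfrac23\mathbb E\phi^2,\qquad \mathbb E(\partial_ah)^2\le2\mathbb E\phi^2 .
$$

With $z=h/a$, Gaussian integration by parts gives

$$
\mathbb E(\partial_ah)^2=\mathbb Eh^2+\mathbb E(a\partial_az)^2,\qquad \mathbb Ez^2=\mathbb Eh^2-2\mathbb E[az\,\partial_az].
$$

These imply $\mathbb Ez^2\le4\mathbb E(\partial_ah)^2$, and hence $\mathbb E[h^2/|a|]\le(\mathbb Eh^2\,\mathbb Ez^2)^{1/2}\le(4/\sqrt3)\,\mathbb E\phi^2$. Applying the Cauchy–Schwarz inequality with weight $|a|$ to $\mathbb E[h(R_\phi+D_\psi)]$, we obtain

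$$
\mathcal S(R_\phi)\ge\sqrt{3/2}\ \mathbb E\phi^2 .\tag{11}
$$

Only particle number, momentum and energy survive at order $\delta^2$.

To reach $t\sim\delta^{-2}$, we adopt the standard assumption of golden-rule kinetics [9–11]: the slow observables relax by a Markov semigroup with the rates (9). For $\mathbb E\phi=0$, this means

$$
\frac{\langle Q(t)Q(0)\rangle_{\rm c}}{N}\simeq\mathbb E\big[\phi\,e^{-\delta^2t\Gamma}\phi\big],\qquad \mathbb E[\phi\Gamma\phi]=\tfrac18\mathcal S(R_\phi),\tag{12}
$$

where the subscript denotes the connected correlation. We do not prove Eq. (12). Given it, Eq. (11) shows that every nonconserved mode thermalizes with a time constant below $6.6\,\delta^{-2}T^{-1/2}$.

*Transport.*—The heat current, with its convective part removed, is $J=\frac12\sum_im_i(v_i^3-3v_i)$. The HCAF $C(t)=\langle J(t)J(0)\rangle/N$ starts from $C(0)=15/(4-\delta^2)-9/4$, in agreement with Ref. [7]. Here $\phi=H_3/2$ and $g=(v-w)^3/2$. Fix $c<1/3$ and let $\delta\to0$ with $1\ll t\le\delta^{-c}$. Equation (9) gives

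$$
\frac{C(t)}{C(0)}=1-\frac{3\eta_0}{4\sqrt\pi}\,\delta^2t\,[1+o(1)],\qquad \eta_0=\frac{\sqrt\pi}{36}\,\mathcal S(R_3).\tag{13}
$$

Thus $\eta_0$ is the collision factor in the first formula of Eq. (1), measured by the initial slope. Define $\mu_j(u)=\int f(w)(u-w)^j\operatorname{sgn}(u-w)\,dw$. Inserting $(v-w)^3$ into Eq. (7), we find

$$
\eta_0=\frac{32}{3}+\frac{\sqrt\pi}{36}\int\left[\frac{(\mu_0\mu_4-4\mu_1\mu_3+3\mu_2^2)^2}{2\mu_1^2}-\frac{f\mu_4^2}{\mu_1}\right]du .\tag{14}
$$

Equations (13) and (14) do not depend on assumption (12).

The kinetic conductivity does depend on it. The Green–Kubo integral of Eq. (12) is $\delta^{-2}\,\mathbb E[H_3\Gamma^{-1}H_3]/4$. By the usual variational principle, this equals $\delta^{-2}\sup_\phi2(\mathbb E[H_3\phi])^2/\mathcal S(R_\phi)$. Normalizing $\phi$ by $c_3=1$ and using Eq. (10), we get

$$
\kappa_{\rm k}=\frac{2\sqrt{\pi T}}{\eta\,\delta^2},\qquad \eta=\frac{\sqrt\pi}{36}\inf_G\|R_3+G\|^2 .\tag{15}
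$$

Here $G$ ranges over finite combinations of $D_n$ with $n\ge2$ and $R_n$ with $n\ge4$. Allowing only the $D_n$ gives $\eta_0$, so $\eta\le\eta_0$.

We now bound both constants. The Hermite addition formula and the relation $R_\phi=(a\partial_b-b\partial_a)[\phi(v)+\phi(w)]$ give

$$
\begin{Bmatrix}D_n\\R_n\end{Bmatrix}=2^{1-n/2}\sum_{k\ \rm odd}\binom nk\begin{Bmatrix}1\\2k-n\end{Bmatrix}H_k(a)H_{n-k}(b).\tag{16}
$$

For odd $j$ and $k$, the relation $aH_k=H_{k+1}+kH_{k-1}$ and the Wronskian identity for Hermite's equation on the half-line yield

$$
\sqrt\pi\,\big(H_j(a)H_l(b),H_k(a)H_{l'}(b)\big)=\delta_{ll'}\,l!\,\frac{2(-1)^{(j-k)/2}\,j!!\,k!!}{1-(j-k)^2}.\tag{17}
$$

Every trial function gives an upper bound, which Eq. (17) evaluates by finite arithmetic:

| Trial function $r$ | $\sqrt\pi\,\lVert r\rVert^2$ | Consequence |
|---|---|---|
| $R_3-\frac13D_3$ | $96$ | $\eta_0\le8/3$ |
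| $R_3-\frac38D_3+\frac1{30}D_5$ | $<95.34$ | $\eta_0<2.65$ |
| $r_*=R_3-\frac13D_3-\frac1{45}R_5+\frac1{25}D_5$ | $1408/15$ | $\eta<2.608$ |
| $R_3-\frac3{13}D_3-\frac{18}{13}D_1$ | $1152/13$ | $\eta_{\rm MCH}<2.462$ |

The last row uses $D_1$ and is admissible only under the MCH. It bounds the MCH value of either constant.

For a lower bound, we estimate how far $r_*$ is from optimal. Explicitly,

$$
\sqrt2\,r_*=\tfrac83H_3(a)-\tfrac8{225}H_5(a)+\big[\tfrac4{45}H_3(a)-4a\big]H_2(b)+\tfrac4{15}aH_4(b).
$$

Its overlaps with $D_n$ and $R_n$ vanish for even $n$, by parity in $b$. For odd $n\ge3$, Eqs. (16) and (17) give

$$
\sqrt\pi\,(r_*,D_n)=\lambda_n\alpha_n,\qquad \sqrt\pi\,(r_*,R_n)=\lambda_n\beta_n,\tag{18}
$$

where $\lambda_n=(-1)^{(n+1)/2}\,2^{(7-n)/2}\,n!!$ and

$$
\alpha_n=\frac{(n-3)(n-5)(n+18)}{15(n-2)(n-4)(n-6)},\qquad \beta_n=\frac{(n-5)(n^3+7n^2-110n+64)}{15(n-2)(n-4)(n-6)} .
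$$

In particular, $r_*$ is orthogonal to $D_3$, $D_5$ and $R_5$.

For odd $n\ge7$, let $p_n$ be the projection of $|a|r_*$ onto the span of $D_n$ and $R_n$, taken with respect to $\mathbb E$. Then

$$
\mathbb Ep_n^2=\frac{2^{7-n}}{\pi}\,\frac{n!!}{(n-1)!!}\Big(\alpha_n^2+\frac{\beta_n^2}{n}\Big).
$$

For odd $k$, the recursion $H_k/a=H_{k-1}-(k-1)H_{k-2}/a$ shows by induction that $\mathbb E[H_k(a)^2/a^2]=k!$. The terms of $p_n$ in Eq. (16) have different Hermite degrees in $b$. Therefore $\mathbb E[p_n^2/a^2]=\mathbb Ep_n^2$, and so $\mathbb E[p_n^2/|a|]\le\mathbb Ep_n^2$.

Set $\Sigma=\sum_{n\ge7}(\mathbb Ep_n^2)^{1/2}$. For every admissible $G$,

$$
|(r_*,G)|=2^{-1/2}\Big|\sum_{n\ge7}\mathbb E[p_nG]\Big|\le2^{-1/4}\,\Sigma\,\|G\| ,
$$

and hence $\|r_*+G\|^2\ge\|r_*\|^2-\Sigma^2/\sqrt2$.

The terms $n=7,9,11$ of $\Sigma$ are below $0.744$, $0.229$ and $0.115$. For $n\ge13$, we have $0\le\alpha_n<0.3$ and $0\le\beta_n\le(n+14)/15$. The resulting bound is below $0.0704$ at $n=13$ and is multiplied by less than $0.556$ at each further step. Thus $\Sigma<1.25$, and

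$$
36\eta\ge\frac{1408}{15}-\sqrt{\frac\pi2}\,(1.25)^2>91.9 .
$$

Altogether,

$$
\boxed{\;2.552<\eta<2.608,\qquad \eta\le\eta_0<2.65 .\;}\tag{19}
$$

Under assumption (12), the kinetic conductivity is therefore

$$
\kappa_{\rm k}=K\,\frac{\sqrt T}{\delta^{2}},\qquad 1.359<K<1.390 .\tag{20}
$$

The fitted value $\eta\simeq2.6$ of Ref. [7] lies inside the interval (19). The value $8/3$ implied by Ref. [8] equals the simplest variational bound and is not exact. Since $\eta_{\rm MCH}<2.462<\eta_0$, Eq. (13) also shows, independently of assumption (12), that the MCH underestimates the decay rate of the HCAF by a finite fraction as $\delta\to0$.

*Summary.*—We have derived the order-$\delta^2$ relaxation rates of the DHP gas from its deterministic dynamics in the thermodynamic limit. The rates are those of the Boltzmann equation with interdiffusion forbidden, and they vanish only for the three conserved quantities. For the heat current, they determine the collision factor that was previously fitted.

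The golden rule (9), the variational formula (10), the gap (11), the initial HCAF decay (13) and the bounds (19) are unconditional. The thermalization time and the identification of Eq. (20) with the conductivity plateau require assumption (12). That plateau excludes the hydrodynamic tail, which dominates at much larger scales [5,6]. Extending Eq. (9) from $t\sim\delta^{-1/3}$ to $t\sim\delta^{-2}$ remains open, because the true and free collision sequences then no longer match. The line-parity calculation could also be applied to other periodic mass patterns, where the rates should be testable in the same way.
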